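# A short proof that Kan-injectivity classes are KZ-monadic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek, Sousa and Velebil proved that, in a locally ranked order-enriched category, the objects and morphisms Kan-injective with respect to a set of morphisms form the category of algebras of a Kock–Zöberlein monad. We give a short, self-contained proof that needs no convergence lemma and no limits. The same argument allows, in addition, any class of morphisms from the left class of the factorization system. The original paper allows any class of order-epimorphisms here. We show that this version is false, already for $T_0$-spaces.

## 1. Definitions and results

Let $\mathcal X$ be an order-enriched category: its hom-sets are posets and composition is monotone.

An object $P$ is *Kan-injective* with respect to $h:A\to A'$ if for every $f:A\to P$ there is a morphism $f/h:A'\to P$, necessarily unique, such that

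$$(f/h)\,h=f,\qquad\text{and}\qquad f\le gh\ \Longrightarrow\ f/h\le g\quad\text{for all }g:A'\to P.\tag{1}$$

A morphism $u$ between such objects is *Kan-injective* if $u(f/h)=(uf)/h$ for all $f$. These notions are due to Escardó [E] and Carvalho–Sousa [CS]. The objects and morphisms Kan-injective with respect to all members of a class $\mathcal H$ form a subcategory $\mathsf{LInj}(\mathcal H)$.

A subcategory is *KZ-monadic* if its inclusion has a left adjoint, the induced monad $(T,\eta,\mu)$ is locally monotone with $T\eta\le\eta T$, and the comparison functor to $\mathcal X^T$ is an isomorphism.

A morphism $m$ is an *order-monomorphism* if $mf\le mg$ implies $f\le g$. *Order-epimorphisms* and *jointly order-epic* families are defined dually. A *coinserter* of $f,g$ is an order-epimorphism $c$ with $cf\le cg$ through which every $d$ with $df\le dg$ factors.

We use two hypotheses from [ASV].

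* **(S1)** $\mathcal X$ has weighted colimits. We use only that it has coinserters and small colimits, and that colimit injections are jointly order-epic.
* **(S2)** $\mathcal X$ has a factorization system $(\mathcal E,\mathcal M)$ in which $\mathcal E$ consists of epimorphisms and $\mathcal M$ of order-monomorphisms. Each object has only a set of $\mathcal E$-quotients up to isomorphism.

As in any factorization system, $\mathcal E$ is closed under composition, pushouts and wide pushouts, and $\mathcal E\cap\mathcal M$ is the class of isomorphisms.

Let $\lambda$ be an infinite regular cardinal. A chain of $\mathcal M$-subobjects $(m_i:Y_i\to Y)_{i<\lambda}$ has *union* $Y$ if no proper $\mathcal M$-subobject contains them all. Equivalently, $\operatorname{colim}Y_i\to Y$ lies in $\mathcal E$. An object $A$ has *rank* $\lambda$ if, for every such union, each morphism $A\to Y$ factors through some $m_i$.

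One might also read "union" as "colimit". To cover that reading, say that $A$ has *weak rank* $\lambda$ if this factorization property holds whenever the $m_i\in\mathcal M$ form a colimit cocone. Rank $\lambda$ implies weak rank $\lambda$.

The category $\mathcal X$ is *locally ranked* [AHRT, ASV] if it satisfies (S1) and (S2) and every object has a rank. As in [ASV], ranks are understood to persist to larger regular cardinals, so that any set of objects has a common rank.

**Theorem 1.** *Assume (S1) and (S2). Let $\mathcal H_0$ be a set of morphisms and $\lambda$ an infinite regular cardinal. Suppose that either*

* *(a) $\mathcal H=\mathcal H_0$, and the domains and codomains of its members have weak rank $\lambda$; or*
* *(b) $\mathcal H=\mathcal H_0\cup\mathcal H_e$ for a class $\mathcal H_e\subseteq\mathcal E$, and the domains and codomains of members of $\mathcal H_0$ have rank $\lambda$.*

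*Then $\mathsf{LInj}(\mathcal H)$ is KZ-monadic.*

**Theorem 2.** *In the locally ranked category $\mathsf{Top}_0$ there are a morphism $h$ and a class $\mathcal H_e$ of order-epimorphisms such that $\mathsf{LInj}(\{h\}\cup\mathcal H_e)$ is not reflective.*

## 2. Previous work and what is new

**The statement.** The main theorem of Adámek, Sousa and Velebil [ASV] has two forms. We use the numbering of the arXiv version.

Their Theorem 6.10 says that $\mathsf{LInj}(\mathcal H)$ is KZ-monadic for every set $\mathcal H$ in a locally ranked category. Theorem 1(a) gives this in full, under either reading of "union".

Their Theorem 6.11 adds to $\mathcal H$ an arbitrary class $\mathcal H_e$ of order-epimorphisms. **As printed, that statement is false**, by Theorem 2. Theorem 1(b) is the corrected form. It gives the printed statement whenever all order-epimorphisms lie in $\mathcal E$, as in $\mathsf{Pos}$. It also allows members of $\mathcal E$ that are not order-epimorphisms.

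The condition $\mathcal H_e\subseteq\mathcal E$ is the one Freyd and Kelly [FK] use for orthogonality. In ordinary locally ranked categories, Adámek, Hébert and Sousa [AHeS] had already found a non-reflective orthogonality class defined by morphisms all but one of which are epic. Theorem 2 shows that the failure occurs in the principal example of [ASV].

**The known proofs.** The proof in [ASV] has four parts.

1. It builds a chain indexed by all ordinals, alternating pushouts with coinserters that range over all earlier stages.
2. It obtains a stopping point from Reiterman's reindexing lemma [K, Proposition 4.1], which produces a second chain of $\mathcal M$-morphisms.
3. It deduces KZ-monadicity using inserter-ideal subcategories and theorems of [CS]. This uses inserters, which are not among the axioms of a locally ranked category.
4. It treats $\mathcal H_e$ by transferring the problem to the orthogonal subcategory $\mathcal H_e^\perp$.

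Later work broadens the setting. Adámek and Sousa [AS] treat Kan-injectivity with respect to squares. López Franco [LF] proves related existence theorems within the theory of algebraic weak factorization systems. Di Liberti, Lobbia and Sousa [DLS] generalize the chain of [ASV] to 2-categories. I know of no earlier proof in this generality that is simpler than the original.

**The new proof.** We follow Birkhoff's construction of a free algebra as the subalgebra generated inside a product [B]. The product over all maps from $X$ to Kan-injective objects is too large to exist, so we work with families of maps into its factors. We take images of such families by the standard cointersection argument (compare [AHS, §15]).

The new ingredient is a single lax compatibility condition on these families, (2) below. With this setup:

* the chain has length $\lambda$ and lies in $\mathcal M$ automatically, so no reindexing is needed;
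* equations and inequalities are checked in the factors, so they need not be imposed stage by stage;
* the KZ inequality follows from one instance of (2);
* $\mathcal H_e$ is handled by one pushout.

The uniqueness induction in Step 3 is as in [ASV], and Step 4 is the familiar Kan-extension description of KZ-monads (compare [E, CS]). Both are proved in full here.

## 3. Proof of Theorem 1

Write $\mathcal C=\mathsf{LInj}(\mathcal H)$ and fix an object $X$.

### Cones

A *test* is a morphism $p:X\to P$ with $P$ in $\mathcal C$. A *cone* $(Y,a)$ is an object $Y$ with a morphism $a_p:Y\to P$ for each test $p:X\to P$, such that

$$p\le vq\ \Longrightarrow\ a_p\le v\,a_q\tag{2}$$

for all tests $p:X\to P$ and $q:X\to Q$, and all $v:Q\to P$ in $\mathcal X$ (not necessarily in $\mathcal C$).

Formulas involving families are read componentwise. For example, $af=(a_pf)_p$ and $a/h=(a_p/h)_p$. A *map of cones* $t:(Y,a)\to(Z,b)$ is a morphism $t:Y\to Z$ with $bt=a$.

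The object $X$ with the family $(p)_p$ is a cone. There are three ways to make new cones.

* *Restriction.* If $(Y,a)$ is a cone and $f:A\to Y$, then $(A,af)$ is a cone.
* *Extension.* If $(A,a)$ is a cone and $h:A\to A'$ is in $\mathcal H$, then $(A',a/h)$ is a cone. Indeed, $a_p\le va_q=v(a_q/h)h$ gives $a_p/h\le v(a_q/h)$ by (1).
* *Descent.* If the morphisms $t_k:Y_k\to Y$ are jointly order-epic and every $at_k$ satisfies (2), then so does $a$. In particular, the colimit in $\mathcal X$ of a small diagram of cones is a cone, and its injections are maps of cones.

Call a cone *reduced* if every map of cones out of it lies in $\mathcal M$.

**Lemma 3.**

*(i) Every cone has a map in $\mathcal E$ to a reduced cone, called its reduction.*

*(ii) If $(Y,a)$ is reduced and $f,g:B\to Y$ satisfy $af\le ag$, then $f\le g$. In particular, parallel maps of cones into a reduced cone are equal.*

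*Proof.* (i) Consider the maps of cones out of $(Y,a)$ that lie in $\mathcal E$. Each is epic, so it determines the family on its codomain. By (S2) they therefore have a set of representatives. Let $e:(Y,a)\to(Y',a')$ be their wide pushout. Then $e\in\mathcal E$.

Given a map of cones $t:(Y',a')\to(Z,b)$, write $t=md$ with $d:Y'\to W$ in $\mathcal E$ and $m\in\mathcal M$. Then $de:(Y,a)\to(W,bm)$ is a map of cones in $\mathcal E$, so $e=sde$ for some $s$. Hence $sd=1$. Since $d$ is also epic, it is invertible, and $t\in\mathcal M$.

(ii) Let $c:Y\to Z$ be the coinserter of $f,g$. Since $af\le ag$, we have $a=bc$ for a family $b$, and $(Z,b)$ is a cone by descent. Thus $c\in\mathcal M$, and $cf\le cg$ gives $f\le g$. ∎

### Step 1. The construction

By recursion on $j<\lambda$, let $(Y_j,y^j)$ be the reduction of the coproduct of the following set of cones:

* the cone $X$;
* the cones $(Y_i,y^i)$ for $i<j$;
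* a cone $\big(A',(y^if)/h\big)$ for each $i<j$, each $h:A\to A'$ in $\mathcal H_0$ and each $f:A\to Y_i$.

(Cones are class-indexed families. However, $y^j$ is determined by the coproducts and epimorphisms chosen up to stage $j$, so the recursion needs to record only sets.)

By Lemma 3(ii), the maps of cones $Y_i\to Y_j$ form a chain and commute with the maps $X\to Y_j$. Let $(R,r)$ be the colimit of this chain in case (a), and the reduction of that colimit in case (b).

The resulting maps of cones $m_i:Y_i\to R$ are jointly epic. Let $\eta:X\to R$ be the common composite $X\to Y_i\to R$. Then $r_p\eta=p$ for every test $p$.

Each $Y_i$ is reduced, so the connecting maps and the $m_i$ all lie in $\mathcal M$. The rank hypothesis therefore applies in both cases:

> **(F)** Every morphism to $R$ from the domain or codomain of a member of $\mathcal H_0$ factors through some $m_i$.

### Step 2. The object $R$ and the morphisms $r_p$ lie in $\mathcal C$

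Let $h:A\to A'$ be in $\mathcal H$. For parallel morphisms $g,g'$ from $A$ or $A'$ to $R$,

$$rg\le rg'\ \Longrightarrow\ g\le g'.\tag{3}$$

In case (b) this is Lemma 3(ii). In case (a), use (F) to factor $g$ and $g'$ through the same $m_i$, and apply Lemma 3(ii) to $Y_i$.

It follows that, for $f:A\to R$ and $k:A'\to R$,

$$rk=(rf)/h\ \Longrightarrow\ f/h\text{ exists and equals }k.\tag{4}$$

Indeed, $rkh=rf$ gives $kh=f$ by (3). If $f\le gh$, then $rf\le rgh$, so $rk=(rf)/h\le rg$, and $k\le g$ by (3).

It now suffices to find, for each $f:A\to R$, some $k$ with $rk=(rf)/h$. Then $f/h$ exists by (4), and the same equation says that every $r_p$ preserves it.

*If $h\in\mathcal H_0$,* write $f=m_if_0$ by (F). The cone $(A',(rf)/h)=(A',(y^if_0)/h)$ is a summand at stage $i+1$. Take $k$ to be the composite $A'\to Y_{i+1}\to R$.

*If $h\in\mathcal H_e$,* which occurs only in case (b), form the pushout of the maps of cones

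$$(R,r)\xleftarrow{\ f\ }(A,rf)\xrightarrow{\ h\ }(A',(rf)/h),$$

with injections $\bar h:R\to Z$ and $\bar f:A'\to Z$. Then $\bar h\in\mathcal E$ because $h\in\mathcal E$, and $\bar h\in\mathcal M$ because $R$ is reduced. So $\bar h$ is invertible. Take $k=\bar h^{-1}\bar f$.

### Step 3. The morphism $\eta$ is a reflection

Each test $p$ extends along $\eta$ to the morphism $r_p$ of $\mathcal C$. For uniqueness, let $u,w:R\to P$ lie in $\mathcal C$ with $u\eta=w\eta$. We show by induction on $j$ that $um_j=wm_j$.

Reductions are epic, so it suffices to check this on each summand at stage $j$. On $X$ it is the assumption, and on $Y_i$ it is the induction hypothesis. On the summand indexed by $(i,h,f)$, the composite $k:A'\to Y_j\to R$ satisfies $rk=(rm_if)/h$. So $k=(m_if)/h$ by (4), and

$$uk=(um_if)/h=(wm_if)/h=wk.$$

This completes the induction. The $m_j$ are jointly epic, so $u=w$.

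### Step 4. The monad is KZ and its algebras are $\mathcal C$

Since $R$ lies in $\mathcal C$, the morphism $\eta$ is itself a test. Uniqueness in Step 3 gives $r_\eta=1_R$, and more generally $r_{u\eta}=u$ for every $u:R\to P$ in $\mathcal C$. So condition (2) for the cone $r$, with $p=u\eta$ and $q=\eta$, reads

$$u\eta\le v\eta\ \Longrightarrow\ u\le v\qquad(u\text{ in }\mathcal C,\ v\text{ in }\mathcal X).\tag{5}$$

Now let $X$ vary. Step 3 gives a left adjoint to the inclusion of $\mathcal C$. Let $(T,\eta,\mu)$ be the induced monad. Every morphism $Tf$ lies in $\mathcal C$.

If $f\le g$, then $Tf\cdot\eta=\eta f\le\eta g=Tg\cdot\eta$, so $Tf\le Tg$ by (5). Likewise $T\eta_X\cdot\eta_X=\eta_{TX}\cdot\eta_X$ gives $T\eta_X\le\eta_{TX}$. Thus $T$ is a KZ-monad.

The comparison functor sends $P$ to $(P,\varepsilon_P)$, where $\varepsilon_P:TP\to P$ is the unique morphism of $\mathcal C$ with $\varepsilon_P\eta_P=1$. We show that forgetting the algebra structure is its inverse.

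*Algebras lie in $\mathcal C$.* Let $(Y,\alpha)$ be an algebra, let $h:A\to A'$ be in $\mathcal H$, and let $f:A\to Y$. Then

$$f/h=\alpha\cdot\big((\eta_Yf)/h\big).$$

Indeed, the right side composed with $h$ is $\alpha\eta_Yf=f$. If $f\le gh$, then $(\eta_Yf)/h\le\eta_Yg$, so the right side is at most $\alpha\eta_Yg=g$.

*Homomorphisms lie in $\mathcal C$.* For a homomorphism $u:(Y,\alpha)\to(Z,\beta)$ we have, since $Tu$ lies in $\mathcal C$,

$$u(f/h)=\beta\cdot Tu\cdot\big((\eta_Yf)/h\big)=\beta\cdot\big((\eta_Zuf)/h\big)=(uf)/h.$$

In particular the homomorphism $\alpha:(TY,\mu_Y)\to(Y,\alpha)$ lies in $\mathcal C$, so $\alpha=\varepsilon_Y$. Both functors are the identity on underlying objects and morphisms, so they are mutually inverse. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

This section is independent of the proof above. It shows why the printed hypothesis on $\mathcal H_e$ has to be changed. The idea, as in Hales's proof that free complete lattices need not exist [H], is to exhibit a proper class of distinct terms.

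In a $T_0$-space write $x\sqsubseteq y$ if every open set containing $x$ contains $y$. As in [ASV], put $f\le g$ if $g(x)\sqsubseteq f(x)$ for all $x$. With surjections and subspace embeddings, $\mathsf{Top}_0$ is locally ranked [ASV, Example 6.6]: unions are set-theoretic, so a space with fewer than $\lambda$ points has rank $\lambda$.

**The morphism $h$.** Let $V=\{0,1,\bot\}$, where $\bot$ lies below the incomparable points $0$ and $1$, and the open sets are the upper sets. Let $h:\{0,1\}\to V$ be the subspace inclusion.

A continuous map $V\to P$ is a triple $(x,y,z)$ with $z\sqsubseteq x,y$. By (1), a space is Kan-injective with respect to $h$ exactly when it has binary meets $x\sqcap y$ for $\sqsubseteq$. A continuous map between such spaces is Kan-injective exactly when it preserves these meets.

**The class $\mathcal H_e$.** For a limit ordinal $\delta>0$, give $[0,\delta]$ the topology whose nonempty open sets are the intervals $[\beta,\delta]$ with $\beta<\delta$. Let $\mathcal H_e$ consist of the subspace inclusions $e_\delta:[0,\delta)\to[0,\delta]$.

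A continuous map $[0,\delta)\to P$ is a monotone chain $(x_\beta)_{\beta<\delta}$. A point $x_\delta$ extends it continuously exactly when, for every open set $U$,

$$x_\delta\in U\iff x_\beta\in U\text{ for some }\beta<\delta.$$

This forces $x_\delta=\bigsqcup_{\beta<\delta}x_\beta$. Hence $e_\delta$ is an order-epimorphism, and so every continuous extension along $e_\delta$ satisfies (1).

Put $\mathcal C=\mathsf{LInj}(\{h\}\cup\mathcal H_e)$. Its objects have binary meets and suprema of these chains, and its morphisms preserve both. Every complete lattice with the Scott topology is an object of $\mathcal C$.

**The terms.** Let $X$ be the coproduct of two copies of $[0,\omega)$. A map $X\to P$ is a pair of monotone sequences $(a_m)$ and $(b_m)$. For $P$ in $\mathcal C$ define, for all ordinals $\alpha$ and all $m<\omega$,

$$x^0_m=a_m\sqcap b_m,\qquad x^{\alpha+1}_m=\bigsqcup_{n<\omega}(a_m\sqcap x^\alpha_n),\qquad x^\delta_m=\bigsqcup_{\alpha<\delta}x^\alpha_m\quad(\delta\text{ a limit}).$$

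By induction, $x^\alpha_m\sqsubseteq a_m$, and $x^\alpha_m$ is monotone in $m$ and in $\alpha$. (The term $n=m$ gives $x^\alpha_m\sqsubseteq x^{\alpha+1}_m$.) So all these suprema are suprema of monotone chains, and they exist. Morphisms of $\mathcal C$ commuting with the maps from $X$ preserve every $x^\alpha_m$.

**A lattice separating the terms.** Let $\kappa$ be an uncountable cardinal. Each ordinal below $\kappa$ has a unique form $\omega\alpha+n$ with $\alpha<\kappa$ and $n<\omega$. Put $\nu(\omega\alpha+n)=n$ and $\nu(\kappa)=\omega$. Let

$$L=\{(m,\xi)\in[0,\omega]\times[0,\kappa]\ :\ m\le\nu(\xi)\},$$

ordered componentwise. It has top element $(\omega,\kappa)$. It is closed under componentwise minima of nonempty subsets, because the least second coordinate is attained. So $L$ is a complete lattice, and with the Scott topology it lies in $\mathcal C$.

Take $a_m=(m,\kappa)$ and $b_m=(m,m)$. We claim that

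$$x^\alpha_m=(m,\ \omega\alpha+m)\qquad\text{for all }\alpha<\kappa.$$

This is clear for $\alpha=0$. For $\alpha>0$, whether successor or limit, the induction hypothesis shows that the chain defining $x^\alpha_m$ has componentwise supremum $(m,\omega\alpha)$. The least element of $L$ above this pair is $(m,\omega\alpha+m)$, which proves the claim.

Suppose $X$ had a reflection $X\to R$ in $\mathcal C$. The induced morphism $R\to L$ would send the elements $x^\alpha_0$ of $R$, for $\alpha<\kappa$, to distinct points. So $|R|\ge\kappa$ for every uncountable cardinal $\kappa$, which is impossible. ∎

**Remark.** The example also shows that weak rank does not suffice in Theorem 1(b). Give $\mathsf{Top}_0$ the factorization system (epimorphisms, strong monomorphisms), so that $\mathcal H_e\subseteq\mathcal E$.

Strong monomorphisms are embeddings. For an epimorphism $Y\to Z$, taking preimages of open sets is injective, as one sees by mapping to the Sierpiński space. Hence $|Z|\le2^{2^{|Y|}}$, and (S2) holds. Colimit injections are jointly surjective, so the domain and codomain of $h$ have weak rank $\omega$. Yet $\mathcal C$ is not reflective.
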